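# Scaling relations for correlations of critical eigenstates: a proof for power-law random banded matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove multifractal scaling relations for eigenstate correlations in the critical power-law random banded matrix ensemble with broken time-reversal symmetry. They hold for every bandwidth, every energy and all positive moments, and no scaling ansatz is used. Up to factors $L^{o(1)}$, the correlator of two local amplitudes is an explicit ratio of one-point moments. This gives the correlation exponent $z(q)=d+2\tau(q)-\tau(2q)$. If the second amplitude is taken at an energy distance $\omega$, with a resolution comparable to $\omega$, the same exponent appears and the correlations are cut off at $L_\omega=1/\omega$. Chalker's dynamical scaling, previously checked perturbatively, is a special case.

## I. Introduction

Eigenstates at a localization-delocalization (LD) transition are multifractal. The probability $P$ carried by a box of size $L_b$ in a sample of size $L$ has moments $\langle P^q\rangle\propto(L_b/L)^{d+\tau(q)}$. Pracz, Janssen and Freche [1] argued that $\tau(q)$ also determines the correlations. For two boxes at distance $r$,

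$$\langle P(0)^qP(r)^q\rangle\propto L_b^{\,2d+2\tau(q)}L^{-d-\tau(2q)}r^{-z(q)},\qquad z(q)=d+2\tau(q)-\tau(2q).\tag{1}$$

For two energies at distance $\omega$, the correlator should exceed its uncorrelated value by the factor

$$\big(L_\omega/\min(r,L_\omega)\big)^{z(q)},\qquad L_\omega\propto\omega^{-1/d}.\tag{2}$$

They obtained these relations from a power-law ansatz and a decorrelation hypothesis, and tested them numerically in the lowest Landau band. Relation (1) goes back to Ref. [2], and the case $q=1$ of (2) to Chalker and Daniell [3].

The relations are now standard [4]. They are attributed to an operator product expansion [5], have further numerical support [6], and underlie conformal theories of the quantum Hall transition [7]. The main analytical testing ground is the critical power-law random banded matrix (PRBM) ensemble [8], which admits expansions at large and small bandwidth $b$. There Chalker's exponent has been verified to order $b^2$ [9]. Mathematical work on related ensembles [10,11] addresses localization and delocalization. We know of no proof of (1) or (2) at finite coupling for this ensemble, or for a short-range LD transition in a Wigner–Dyson class.

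Here we prove both relations for the critical PRBM ensemble, where $d=1$. The ensemble has the unitary symmetry of quantum Hall systems, but the proof does not cover the two-dimensional Hall Hamiltonian. In (2), one of the two amplitudes is smoothed in energy.

The method separates length scales at a cost $L^{o(1)}$, in the spirit of Kesten's scaling relations for percolation [12]. It makes precise the picture that nearby eigenstates share a common envelope [13]. Section II establishes this separation of scales. Section III treats correlations at fixed energy, and Sec. IV those at two energies. Section V contains the conclusions.

## II. Moments of local amplitudes

We first define the model and prove two resolvent estimates. Next we show that the local density of states (LDOS) at resolution $1/R$ is determined by the disorder within distance $R$. Finally we express eigenstate moments through it.

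### A. Model and conventions

Let $H=(H_{xy})_{x,y\in\mathbb Z}$ be Hermitian. Its entries with $x\le y$ are independent centered Gaussians, real on the diagonal and circularly symmetric complex off it, with

$$\mathbb E|H_{xy}|^2=\sigma(x-y),\qquad c_1\le(1+|x|)^2\sigma(x)\le c_2,\qquad c_1>0 .$$

This includes $\sigma(x)=1/(1+x^2/b^2)$ for every $b>0$. The restriction of $H$ to $\Lambda$ is $H_\Lambda$. A system of size $\ell$ has $\Lambda=[-\ell,\ell]$ and normalized eigenpairs $(E_n,\psi_n)$. Lengths are rounded to integers.

Fix $E\in\mathbb R$. Write $[f]_x$ for the mean of $f$ over the box $\{x,\dots,x+L_b-1\}$; for a matrix this refers to its diagonal. Define

$$I(x)=\ell\,[|\psi|^2]_x,\qquad \rho(x;z)=[\operatorname{Im}(H_\Lambda-z)^{-1}]_x,$$

$$\langle\Theta\rangle_\ell=\frac1\ell\,\mathbb E\sum_n\delta(E-E_n)\,\Theta(\psi_n),\qquad m_q(\ell)=\langle I(0)^q\rangle_\ell .$$

Equation (17) below gives the continuous version of this density in $E$.

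All systems lie in $[-L,L]$, with $L$ large. Put

$$\kappa=\ln L/\ln\ln L,\qquad K=\ln^{12}L,\qquad R_0=K^5 .$$

We write $f\lesssim g$ for $f\le e^{C\kappa}g$, and $f\approx g$ if also $g\lesssim f$. Thus $\approx$ hides only factors $L^{o(1)}$. Constants may depend on $c_1,c_2,E$ and the orders of the moments, but on no length.

A statement holds *with overwhelming probability* (w.o.p.) if its constants can be chosen to make the failure probability smaller than any prescribed power of $1/L$. The quantities averaged below are at most $L^C$, and the main terms are at least $L^{-C}$. Exceptional events can therefore be dropped. By Markov's inequality, a w.o.p. statement remains so after conditioning on nonexceptional values of some of the variables.

We use four standard facts.

* **(T1)** If $Z$ is an $n\times n$ matrix with $\operatorname{Im}Z>0$, then $\int_{\mathbb R^n}\det\operatorname{Im}(\operatorname{diag}v-Z)^{-1}dv\le\pi^n$ [14].
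* **(T2)** A centered Gaussian Hermitian $n\times n$ matrix obeys $\mathbb P(\|Y\|\ge y)\le2n\exp(-y^2/2\|\mathbb EY^2\|)$ [15].
* **(T3)** If $f$ is a Herglotz function with $|f(s)|\le m/\operatorname{Im}s$, then $|f|>y$ on a subset of $\mathbb R$ of measure at most $Cm/y$ [16].
* **(T4)** If $M,B$ are Hermitian, $\|B\|\lesssim\eta$ and $\eta'\approx\eta$, then $\operatorname{Im}(M+B-i\eta')^{-1}\approx\operatorname{Im}(M-i\eta)^{-1}$ as quadratic forms. This follows from the resolvent identity.

For Hermitian $M$ and a diagonal absorbing potential $V>0$, set

$$A[M,V]=V^{-1/2}(M-E)V^{-1/2},$$

$$D[M,V]=\operatorname{Im}(M-E-iV)^{-1}=V^{-1/2}(1+A^2)^{-1}V^{-1/2}.$$

### B. Two resolvent estimates

**Lemma 1.** *Let $M$ have independent centered Gaussian entries with variances at most $C$, and at least $c$ on the diagonal. Let $L^{-2}\le V\le C$ and $0\le\gamma\le1$ be deterministic and diagonal. Then w.o.p. $A=A[M,V]$ satisfies $\|A\|\le L^C$ and*

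$$\sup_{s\in\mathbb R}\operatorname{tr}\gamma\,[1+(A-s)^2]^{-1}\le C\kappa\,(1+\operatorname{tr}\gamma V).$$

*Proof.* The norm bound follows from Gaussian tails. Let $B=\gamma^{1/2}\operatorname{Im}(A-s-i)^{-1}\gamma^{1/2}$. By the Schur complement formula and (T1), its principal minors satisfy $\mathbb E\det B_S\le\prod_{x\in S}C\gamma_xV_x$. Since $0\le B\le1$,

$$\mathbb E\,(1+\ln L)^{\operatorname{tr}B}\le\mathbb E\det(1+B\ln L)\le\exp(C\ln L\,\operatorname{tr}\gamma V).$$

Apply Markov's inequality and a union bound over the integers $|s|\le L^C$. ∎

If $\operatorname{tr}\gamma V\le C\ln L$, summing over unit intervals gives

$$\operatorname{tr}\gamma\,|A-i|^{-1}\le C\ln^3L.\tag{3}$$

The next lemma is a static analogue of the resolvent stability estimates in Ref. [10].

**Lemma 2.** *Let $A_0$ be deterministic and satisfy (3). Let $A=A_0+X$, where $X$ is a centered Gaussian Hermitian matrix with $\mathbb E[XBX]\le C\operatorname{tr}\gamma B$ for all $B\ge0$. Fix at most $L^C$ subspaces of bounded dimension. Then w.o.p. the forms $(1+A^2)^{-1}$ and $(1+A_0^2)^{-1}$ are $\approx$ on each of them, and*

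$$\operatorname{tr}\gamma\,[(A-iK)^{-1}-(A_0-iK)^{-1}]=o(1).\tag{4}$$

The condition on $X$ holds for independent entries of the type used in $H$, with variances at most $C\gamma_x\gamma_y$.

*Proof.* Write $G_0=(A_0-iK)^{-1}=TUT$, with $T=|G_0|^{1/2}$ and $U$ unitary. Then $\|T\|^2\le1/K$ and $\operatorname{tr}\gamma T^2\le C\ln^3L$. By (T2) and Gaussian concentration, w.o.p.

$$\|TXT\|\le CK^{-1/2}\ln^2L,\qquad\|TXw\|\le C\ln^2L\,\|w\|$$

for each fixed $w$. In $G=(A-iK)^{-1}=T(U^{-1}+TXT)^{-1}T$, the middle factor thus differs from $U$ by at most $2\|TXT\|$. This gives (4).

In each subspace choose a basis whose image under $G_0$ is orthonormal. For all $u$ in the subspace we obtain

$$\|(G-G_0)u\|=\|GXG_0u\|\le CK^{-1/2}\ln^2L\,\|G_0u\|\le\tfrac12\|G_0u\|.$$

Replacing $iK$ by $i$ changes $\|Gu\|$ and $\|G_0u\|$ by at most a factor $K$. ∎

### C. Locality

For $1\le R\le L$ define an absorbing potential and an outer region,

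$$\Gamma_y=\min(1/R,\;100R/y^2),\qquad O=\{y\in\Lambda:|y|>10R\}.$$

Note that $\operatorname{tr}\Gamma\le C$. Fix an integer $k$. For $D>0$ let $\mu_1\ge\mu_2\ge\dots$ be the eigenvalues of the submatrix $D_O/R$, padded with zeros. For $|x|\le R$ and $l\le k$ we use the functionals

$$D_{xx},\qquad\beta_x(D)=\min_{S\subset O,\ |S|\le k}\frac{\det D_{S\cup\{x\}}}{\det D_S},\qquad\theta_l(D)=1+\sum_{m\ge l}\mu_m .\tag{5}$$

For a Gaussian vector with covariance $D$, $\beta_x$ is the smallest variance left at $x$ after conditioning on at most $k$ outer sites. Each functional is a minimum of nonnegative increasing affine functions of $D$; for $\theta_l$ this is Ky Fan's principle. Each is therefore increasing and concave, with $f(\lambda D)\le\lambda f(D)$ for $\lambda\ge1$.

Write $D\sim D'$ if all the functionals (5) agree up to $\approx$. The elementary symmetric functions of the $\mu_m$ satisfy

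$$\frac1{l!}\prod_{m\le l}(\theta_m-1)\le R^{-l}\sum_{S\subset O,\ |S|=l}\det D_S\le\prod_{m\le l}(\theta_m-1).\tag{6}$$

For the lower bound, sum successively over $l$ distinct indices. For the upper bound, order the indices. Hence $D\sim D'$ whenever the two forms are $\approx$ on all coordinate subspaces of dimension at most $k+1$.

**Lemma 3.** *There are variables $\tilde\rho_R(x)\le R$, covariant under translations and independent of the choice of $\Lambda$, which depend only on entries with both indices within $R/3$ of $x$. They have the following properties w.o.p.*

*(a) If $[x-R/3,x+R/3]\subset\Lambda$, then $\operatorname{Im}(H_\Lambda-E-i/R)^{-1}_{xx}\approx\tilde\rho_R(x)$.*

*(b) If $R\ge R_0$ and $[-2R,2R]\subset\Lambda$, then $D=D[H_\Lambda,\Gamma]$ satisfies*

$$\beta_x(D)\approx D_{xx}\approx\tilde\rho_R(x),\qquad\theta_l(D)\approx\tilde\theta_l,$$

*where the $\tilde\theta_l$ depend only on entries with both indices outside $[-8R,8R]$.*

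*Proof.* Cauchy–Schwarz bounds the left side of (a) below by $R^{-1}\|(H_\Lambda-E+i/R)\delta_x\|^{-2}\gtrsim1/R$. It is also at most $R$. For $R<12$ we can therefore take $\tilde\rho_R=1$.

Otherwise we cut an interval $\mathcal B$ out of the system. For $D_{xx}$ and $\beta_x$, let $\mathcal B$ range over the intervals centered at $x$ with half-length in $[R/6,R/3]$. For $\theta_l$, let it range over those centered at $0$ with half-length in $[8R,9R)$.

Let $d_y$ be the distance from $y$ to the half-integer endpoints of $\mathcal B$. Put $\Gamma'_y=1/d_y$ for $d_y\le R$, and $\Gamma'_y=0$ otherwise. With a bar denoting the mean over $\mathcal B$,

$$\operatorname{tr}\Gamma'\le C\ln L,\qquad\overline{\Gamma'}\le C\,\Gamma\ln L .$$

Take $V=\Gamma$ in case (b). In case (a) take $V=1/R$ and center $\Gamma$ at $x$. Put $V'=V+\Gamma'$.

*Step 1: adding absorption.* Let $G,G'$ be the resolvents of $H_\Lambda-E$ with absorption $V,V'$. Their imaginary parts are $D=G^\dagger VG$ and $D'=G'^\dagger V'G'$. We have

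$$G'-G=iG\Gamma'G'=iG'\Gamma'G,$$

$$\|V^{1/2}G\Gamma'^{1/2}\|^2\le\operatorname{tr}\Gamma'D,\qquad\|V'^{1/2}G'V'^{1/2}\|\le1 .$$

The triangle and Cauchy–Schwarz inequalities then give

$$D\le(1+\operatorname{tr}\Gamma'D)\,D',\qquad D'\le4\,G^\dagger V'G .$$

By Lemma 1 with $\gamma=\Gamma/V$, we have $\overline{\operatorname{tr}\Gamma'D}\le C\ln^2L$. Moreover $\overline{D'}\le CD\ln L$. For each functional $f$ in (5), concavity and Markov's inequality now give $f(D')\approx f(D)$ for at least three quarters of the intervals.

*Step 2: cutting.* For $y\in\mathcal B$ and $y'\notin\mathcal B$,

$$\sigma(y-y')\le C\,(\Gamma+\Gamma')_y\,(\Gamma+\Gamma')_{y'} .$$

For $|y'|\le10R$ this follows from $|y-y'|\ge d_y+d_{y'}$, and otherwise from $|y-y'|\ge|y'|/10$. Lemmas 1 and 2 therefore apply to the couplings across the cut, with $\gamma=(\Gamma+\Gamma')/V'$. They give $f(D')\approx f(D'')$ for every $\mathcal B$, where

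$$D''=D[H_{\mathcal B}\oplus H_{\Lambda\setminus\mathcal B},V'].$$

Define $\tilde\rho_R(x)$ and $\tilde\theta_l$ as the medians over $\mathcal B$ of $D''_{xx}$ and $\theta_l(D'')$. They depend only on the stated entries. Finally, $\beta_x(D'')=D''_{xx}$ because $D''$ is block diagonal. ∎

By (a) and (T4), w.o.p. for $|x|\le L/2$,

$$\tilde\rho_R(x)\gtrsim1/R,\qquad\tilde\rho_R(x)\approx\tilde\rho_{R'}(x)\quad\text{if }R\approx R'.\tag{7}$$

### D. Separation of scales

From now on $\Lambda=[-\ell,\ell]$, $R_0\le R\le\ell/2$, $A=A[H_\Lambda,\Gamma]$ and $D=D[H_\Lambda,\Gamma]$. Let $\mathcal G$ be the collection of entries with no index in $\Lambda'=[3R/2,2R]$. It determines $\tilde\theta_l$ and all $\tilde\rho_{R'}(x)$ with $|x|,R'\le R$. We need a conditional version of Wegner's lower bound on the density of states [17].

**Lemma 4.** *W.o.p., $\;\mathbb P\big(\operatorname{Im}\operatorname{tr}(A-iK)^{-1}\ge c\mid\mathcal G\big)\ge c/\kappa$.*

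*Proof.* By Lemma 1 the quantity is at most $C\kappa$ w.o.p., so it suffices to bound its conditional mean below by a constant. It equals $\sum_y\Gamma_y\operatorname{Im}(H_\Lambda-E-iK\Gamma)^{-1}_{yy}$.

Take $y$ in the middle third of $\Lambda'$. The diagonal resolvent entry is

$$(H_{yy}-E-iK\Gamma_y-\xi^\dagger G\xi)^{-1},$$

where $G$ is the resolvent without site $y$ and $\xi$ is the column of couplings to $y$. If $|\xi^\dagger G\xi|\le C$, its imaginary part has mean at least $c$ over $H_{yy}$. There are at least $cR$ such sites, each with $\Gamma_y=1/R$. It remains to show that $|\xi^\dagger G\xi|\le C$ with conditional probability at least $1/2$.

Split $\xi=\xi'+\xi''$ into its parts on and off $\Lambda'$. Let $w$ be diagonal, with $w_z=|z-y|^{-3/4}$ on $\Lambda'\setminus\{y\}$ and zero elsewhere. The Gaussian diagonal of $H$ has an independent component $-sw$, and $s$ has bounded density because $\sum w_z^2\le C$. As a function of $s$, $\xi'^\dagger G\xi'$ satisfies (T3) with $m=\|w^{-1/2}\xi'\|^2$. Since $\mathbb Em\le C$,

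$$\mathbb P(|\xi'^\dagger G\xi'|>\lambda\mid\mathcal G)\le C/\lambda .$$

The entries of $\xi''$ have variances at most $C\Gamma_z/R$. By (3), $\mathbb E_{\xi''}|\xi''^\dagger G\xi''|\le C\ln^3L/R$. By $\operatorname{Im}G=KG^\dagger\Gamma G=KG\Gamma G^\dagger$, each mixed term has second moment at most $C|\xi'^\dagger G\xi'|/R$. ∎

Since $\Gamma_x\Gamma_y\le C\sigma(x-y)$, we can split off an independent GUE matrix $X$ with entries of unit variance:

$$H_\Lambda=H^0+\sqrt t\;\Gamma^{1/2}X\Gamma^{1/2},\qquad A=A_0+\sqrt t\,X,\qquad t=1/\kappa .$$

Lemma 1 applies to $H^0$. By Lemma 2, $D^0=D[H^0,\Gamma]\sim D$ w.o.p.

Take a fixed number of boxes inside $[-R,R]$, at positions $x_\nu$, and exponents $q_\nu>0$. Put

$$p=\sum_\nu q_\nu,\qquad j=\max(0,\lceil p\rceil-2),\qquad k=2j+2 .$$

For a vector $v$ let $u=\Gamma^{-1/2}v$ and $N(v)=R^{-1}\sum_{y\in O}|u(y)|^2=v^\dagger Qv$. Define

$$F(v)=\big(\|v\|^2+N(v)\big)^{1-p}\prod_\nu[|u|^2]_{x_\nu}^{q_\nu},$$

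$$\Phi(D)=\theta_1^{-1}\cdots\theta_j^{-1}\,\theta_{j+1}^{\,j+1-p},\qquad\mathcal F(D)=\Phi(D)\prod_\nu[D]_{x_\nu}^{q_\nu}.$$

For $p>1$ we need the following properties of $\mathcal Z_D(\lambda)=\det(1+\lambda D_O/R)$:

$$\int_0^\infty\frac{\lambda^{p-2}e^{-\lambda}}{\mathcal Z_D(\lambda)}\,d\lambda\le C\,\Phi\,(1+\ln\Phi^{-1}),\tag{8}$$

$$\frac{\lambda^{p-1}}{\mathcal Z_D(\lambda)}\ge c\,\Phi\quad\text{and}\quad\frac{\lambda\mathcal Z_D'(\lambda)}{\mathcal Z_D(\lambda)}\le j+1\qquad\text{at }\lambda=1/\theta_{j+1}.\tag{9}$$

Indeed, for $\lambda\le1$, (6) gives $\mathcal Z_D\ge c\prod_{l\le j+1}(1+\lambda\theta_l)\ge c\lambda^{p-1}/\Phi$. As $\mathcal Z_D\ge1$ is increasing, (8) follows. At $\lambda=1/\theta_{j+1}$ we have $\lambda\sum_{m>j}\mu_m\le1$, and $1+\lambda\mu_l\le2\lambda\theta_l$ for $l\le j$. This gives (9).

Let $(s_n,v_n)$ be the normalized eigenpairs of $A$.

**Lemma 5.** *For $H^0$ outside an exceptional event,*

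$$\mathbb E_X\sum_{|s_n|\le1}F(v_n)\lesssim\mathcal F(D^0).\tag{10}$$

*If also $\operatorname{Im}\operatorname{tr}(A_0-iK)^{-1}\ge c$, then*

$$\mathbb E_X\sum_{|s_n|\le2K^2}F(v_n)\gtrsim\mathcal F(D^0).\tag{11}$$

*Proof.* By Lemmas 1–3 we may assume $\beta_x(D^0)\approx D^0_{xx}$. We may also assume that $A_0$, and w.o.p. $A$, has norm at most $L^C$ and at most $C\kappa$ eigenvalues in each unit interval.

*Step 1: an exact formula.* Let $e$ be a unit vector depending only on $A_0$. Put $a=e^\dagger A_0e$ and $h_0=(A_0-a)e$. With respect to $\mathbb Ce\oplus e^\perp$, the matrix $A$ has three independent blocks:

* a Gaussian entry of mean $a$ and variance $t$;
* a Gaussian column $h$ of mean $h_0$ and covariance $t$;
* the compression $A'$ to $e^\perp$.

Let $G_s=(A'-s)^{-1}$. The number $s$ is an eigenvalue of $A$, with eigenvector $e-G_sh$, when the first entry equals $s+h^\dagger G_sh$. The $s$-derivative of this expression is $\|e-G_sh\|^2$. Thus, for $\Psi\ge0$ with $\Psi(\lambda v)=|\lambda|^2\Psi(v)$,

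$$\mathbb E_X\sum_{s_n\in J}\Psi(v_n)=\int_Jds\;\mathbb E\big[\varphi(s+h^\dagger G_sh-a)\,\Psi(e-G_sh)\big],\tag{12}$$

where $\varphi$ is the centered normal density of variance $t$.

If $|a|+\|h_0\|\lesssim1$, then w.o.p.

$$D^e:=\Gamma^{-1/2}\big(ee^\dagger+(1+A'^2)^{-1}\big)\Gamma^{-1/2}\sim D^0 .\tag{13}$$

To see this, put $\Pi=1-ee^\dagger$. Fact (T4) compares $A_0$ with $\Pi A_0\Pi$, which satisfies (3) by interlacing. Lemma 2 then applies to the perturbation $\sqrt t\,\Pi X\Pi$.

*Step 2: the upper bound.* There are at most $C\kappa$ terms in (10), and each has $u_nu_n^\dagger\le2D$. This bounds the box factors of $F$. It also gives $1+N(v_n)\le2\theta_1(D)$, which settles the case $p\le1$.

Let $p>1$, and let $(a_m,e_m)$ be the eigenpairs of $A_0$. Lemma 2 gives $|e_m^\dagger v_n|^2\lesssim(1+a_m^2)^{-1}$ for $|s_n|\le1$. Half of the weight of $v_n$ therefore lies on a fixed set of $\lesssim1$ indices, all with $|a_m|\lesssim1$. For one of them $|e_m^\dagger v_n|\ge\delta$, where $\delta\approx1$.

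For each index in this set apply (12) with $e=e_m$, so that $h_0=0$, and with

$$\Psi(v)=\|v\|^2\,\big(1+N(v)/\|v\|^2\big)^{1-p}\,\mathbf 1\{|e^\dagger v|\ge\delta\|v\|\}.$$

At $v=e-G_sh$ we have $\varphi\Psi\lesssim(1+N(v))^{1-p}$. Gaussian integration over $h$ gives

$$\mathbb E_h\exp(-\lambda N(v))=\frac{\exp(-y)}{\det(1+\lambda tQG_s^2)}\le\frac1{\det\big(1+\lambda Q(tG_s^2+ee^\dagger)\big)} .$$

Here $1+y$ is the ratio of the second determinant to the first, and we used $\exp(-y)\le1/(1+y)$. For $|s|\le1$ the right side is at most $1/\mathcal Z_{ctD^e}(\lambda)$. Integrating against $\lambda^{p-2}\exp(-\lambda)$ and using (8) and (13) proves (10).

*Step 3: choice of $e$ and $s$ for the lower bound.* Some interval of bounded length in $[-K^2,K^2]$ contains $j+1$ eigenvalues of $A_0$. For if no interval of length $w$ does, then $\operatorname{Im}\operatorname{tr}(A_0-iK)^{-1}\le Cj/w+C\kappa/K$, which is impossible for a large constant $w$.

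The projection onto these $j+1$ eigenvectors is at most $2K^4(1+A_0^2)^{-1}$. By the min-max principle their span contains a unit vector $e$ with

$$N(e)\lesssim\theta_{j+1}(D^0),\qquad|a|\le K^2,\qquad\|h_0\|\le C.\tag{14}$$

Condition on a nonexceptional $A'$. We claim that a set of $s\in[-2K^2,2K^2]$ of measure at least $1/2$ satisfies

$$|s+t\operatorname{tr}G_s-a|\le C,\qquad t\,\|G_s\|_{\rm HS}\le C.\tag{15}$$

Since $|t\operatorname{tr}G_{s+i}|\le C\ln L$, continuity gives $s_0$ within $C\ln L$ of $a$ such that $s_0+t\operatorname{Re}\operatorname{tr}G_{s_0+i}=a$. Take $|s-s_0|\le1/2$. Eigenvalues farther than $1$ from $s_0$ contribute $O(\kappa)$ to $\operatorname{tr}(G_s-G_{s_0+i})$ and to $\|G_s\|_{\rm HS}^2$.

There remain $O(\kappa)$ eigenvalues, which contribute $O(\kappa)$ to $\operatorname{tr}G_{s_0+i}$. By (T3) they contribute $O(\kappa)$ to $\operatorname{tr}G_s$ outside a set of measure $1/4$. They contribute $O(\kappa^2)$ to $\|G_s\|^2_{\rm HS}$ outside another such set, as one sees by deleting their $c/\kappa$-neighborhoods and using Markov's inequality. This proves (15).

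For these $s$ we have $tG_s^2\approx(1+A'^2)^{-1}$, and hence

$$\tilde D:=\Gamma^{-1/2}(ee^\dagger+tG_s^2)\Gamma^{-1/2}\sim D^0 .$$

*Step 4: the lower bound.* Put $v=e-G_sh$, and let $\Omega$ be the event

$$|h_0^\dagger h|\le C,\qquad|h^\dagger G_sh-t\operatorname{tr}G_s|\le C,\qquad\|v\|^2\le C\kappa .$$

On $\Omega$ the factor $\varphi$ in (12) is at least $\exp(-C\kappa)$. So is the density of $h$ relative to the centered Gaussian law. It therefore suffices to prove $\mathbb E[F(v);\Omega]\gtrsim\mathcal F(\tilde D)$ for centered $h$.

For $p\le1$ put $\lambda=0$. For $p>1$ put $\lambda=1/\theta_{j+1}(\tilde D)$; then (14) gives, on $\Omega$,

$$(\|v\|^2+N(v))^{1-p}\gtrsim\lambda^{p-1}\exp(-\lambda N(G_sh)).$$

Absorb the exponential into the law of $h$. Its normalization is at least $1/\mathcal Z_{\tilde D}(\lambda)$, so (9) produces the factor $\Phi(\tilde D)$.

In both cases the resulting law $\mathbb P_\lambda$ is centered Gaussian with covariance $t(1-B)$, where $0\le B\le1$ and $\operatorname{tr}B\le j+1$. Under it, $h^\dagger G_sh-t\operatorname{tr}G_s$ has mean $-t\operatorname{tr}BG_s$ and variance at most $t^2\|G_s\|_{\rm HS}^2$. By (15), $\mathbb P_\lambda(\Omega)\ge3/4$ for large $C$.

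Any complex Gaussian $g$, centered or not, obeys $\mathbb P(|g|^2<\epsilon\,\mathbb E|g|^2)\le C\epsilon$. By Markov's inequality the same holds for nonnegative combinations of such squares. Thus, with probability at least $3/4$, every $[|u|^2]_{x_\nu}$ and $1+N(v)$ is at least a constant times its mean. For $\lambda=0$ these means are $[\tilde D]_{x_\nu}$ and $\theta_1(\tilde D)$, which settles the case $p\le1$.

For $p>1$ it remains to show $\mathbb E_\lambda|u(x)|^2\gtrsim\tilde D_{xx}$. This mean is unchanged if $v$ is replaced by $\tilde v=\zeta e-G_sh$, with $\zeta$ an independent standard complex Gaussian. Since $\lambda N(e)\lesssim1$,

$$|\zeta|^2+\|h\|^2/t+\lambda N(G_sh)\lesssim|\zeta|^2+\|h\|^2/t+\lambda N(\tilde v).$$

Inverting these quadratic forms gives

$$\mathbb E_\lambda|u(x)|^2\gtrsim\big(\tilde D^{-1}+\lambda\mathbf 1_O/R\big)^{-1}_{xx}=\sum_{S\subset O}\frac{(\lambda/R)^{|S|}\det\tilde D_S}{\mathcal Z_{\tilde D}(\lambda)}\cdot\frac{\det\tilde D_{S\cup\{x\}}}{\det\tilde D_S}.$$

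The first fraction is a probability distribution on $S$, under which $|S|$ has mean at most $j+1$ by (9). Sets with $|S|\le k$ carry at least half of it. The sum is therefore at least $\beta_x(\tilde D)/2\approx\tilde D_{xx}$. ∎

**Proposition.** *Let $Y=\tilde Y=1$, or let*

$$Y=\rho(y;E+\omega+i\omega)^{q'},\qquad\tilde Y=[\tilde\rho_{1/\omega}]_y^{q'},$$

*where $q'>0$, $1/R\le\omega\le1$, and the box at $y$ lies in $[-R,R]$. Then*

$$\Big\langle Y\prod_\nu I(x_\nu)^{q_\nu}\Big\rangle_\ell\approx a_p(R,\ell)\;\mathbb E\Big[\tilde Y\prod_\nu[\tilde\rho_R]_{x_\nu}^{q_\nu}\Big].\tag{16}$$

*The factor $a_p(R,\ell)$ depends on the observable only through $p$, and $a_p(\ell/2,\ell)\approx1$.*

*Proof.* Write $H_\Lambda=H'-\varsigma\Gamma$, where $\varsigma$ is independent of $H'$ and has a normal density $\phi$ with variance of order $R$. The energy $E$ is an eigenvalue when $\varsigma$ equals an eigenvalue $s'_n$ of $A[H',\Gamma]$. The eigenstate is then $u_n/\|u_n\|$, and $|\partial E/\partial\varsigma|=\|u_n\|^{-2}$. Thus

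$$\ell\,\langle\Theta\rangle_\ell=\mathbb E\sum_n\phi(s'_n)\,\|u_n\|^2\,\Theta_n,\tag{17}$$

where $\Theta_n$ is the observable evaluated for $H'-s'_n\Gamma=H_\Lambda-s_n\Gamma$.

For $|s|\le2K^2$ and $|s'|\le\sqrt R\ln L$, we have $\phi(s'-s)/\phi(s')=1+o(1)$. For larger $|s'|$ both densities are smaller than any power of $1/L$. Since $s_n=s'_n-\varsigma$, averaging over $\varsigma$ shows that the left side of (16) is

$$\approx(\ell/R)^{p-1}\;\mathbb E\sum_{|s_n|\le s_*}Y_n\,F(v_n),$$

both for $s_*=1$ and for $s_*=2K^2$. We used that $\|u\|^2/R$ and $\|v\|^2+N(v)$ agree within a factor $2$.

Let $Y^0$ be $\rho(y;E+i\omega)^{q'}$ computed from $H^0$, or $1$ if $Y=1$. By (T4), Lemma 3(a), and Lemmas 1 and 2 with $V=\omega$ and $\gamma=\Gamma/\omega$, we have $Y_n\approx Y^0\approx\tilde Y$ w.o.p.

Lemma 5 now bounds the last expectation above by $\mathbb E[Y^0\mathcal F(D^0)]$, in the sense of $\lesssim$. By (4), it bounds it below by the same expectation restricted to the event in Lemma 4. Lemma 3 gives, w.o.p.,

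$$Y^0\mathcal F(D^0)\approx\tilde\Phi\;\tilde Y\prod_\nu[\tilde\rho_R]_{x_\nu}^{q_\nu},$$

where $\tilde\Phi$ is formed from the $\tilde\theta_l$. The right side is determined by $\mathcal G$, so by Lemma 4 the restriction costs at most a factor $C\kappa$.

Finally, $\tilde\Phi$ is independent of the other factors. This proves (16) with $a_p=(\ell/R)^{p-1}\mathbb E\tilde\Phi$. For $R=\ell/2$ the region $O$ is empty and $\tilde\Phi=1$. ∎

For a single box, (16) and (7) give

$$m_q(\ell)\approx\mathbb E\,[\tilde\rho_\ell]_0^q\qquad(2L_b\le\ell\le L).\tag{18}$$

For $\ell\ge2R_0$ this is the case $R=\ell/2$. For smaller $\ell$ both sides are $\approx1$: the same case with $L=\ell$ gives $\ell^{-C}\le m_q(\ell)\le\ell^C$, and bounded $\ell$ are trivial.

It follows that $m_q(\ell)\approx m_q(\ell')$ whenever $\ell\approx\ell'$. Using (16) once more for a single box, with $R\ge2L_b$, we obtain

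$$a_p(R,\ell)\approx m_p(\ell)/m_p(R).\tag{19}$$

## III. Correlations at fixed energy

We first reduce the correlator of two amplitudes of one eigenstate to one-point moments, and then read off the exponents. For $q,q'>0$ put

$$W(\ell)=\frac{m_{q+q'}(\ell)}{m_q(\ell)\,m_{q'}(\ell)} .$$

**Theorem 1.** *For all $q,q'>0$, uniformly in $2L_b\le r\le L/4$,*

$$\langle I(0)^qI(r)^{q'}\rangle_L\approx m_q(L)\,m_{q'}(L)\,\frac{W(L)}{W(r)} .\tag{20}$$

*Proof.* We prove this for every system size $\ell$ with $\max(4r,2R_0)\le\ell\le L$. Apply (16) with $R=\max(2r,R_0)$. Since $R\approx r$, (7) lets us replace $\tilde\rho_R$ by $\tilde\rho_{r/2}$. The two box averages then depend on disjoint sets of entries and are independent. By (18) and (19), the correlator is

$$\approx m_q(r)\,m_{q'}(r)\,\frac{m_{q+q'}(\ell)}{m_{q+q'}(r)} .\qquad∎$$

No power law has been assumed. If the one-point exponents exist, in the sense that

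$$m_q(\ell)=(\ell/L_b)^{q-1-\tau(q)}\,\ell^{o(1)},\tag{21}$$

then

$$\frac{W(L)}{W(r)}=(L/r)^{z(q,q')}L^{o(1)},\qquad z(q,q')=1+\tau(q)+\tau(q')-\tau(q+q').$$

With $P=(L_b/L)I$ and $q'=q$, Theorem 1 becomes

$$\langle P(0)^qP(r)^q\rangle_L=L_b^{\,2+2\tau(q)}\,L^{-1-\tau(2q)}\,r^{-z(q)}\,L^{o(1)} .$$

This establishes both the form of (1) and its three exponents for $d=1$.

## IV. Correlations at two different energies

We now correlate an exact eigenstate at $E$ with the LDOS at $E+\omega$. We show that $L_\omega=1/\omega$ is the cutoff, and then specialize to Chalker's scaling.

**Theorem 2.** *Let $q,q'>0$, $2L_b\le L_\omega\le L/4$ and $\eta\approx\omega$. Let $2L_b\le r\le L/4$, or let $r=0$ with the convention $W(0)=1$. Then, uniformly,*

$$\mathbb E\,\rho(r;E+\omega+i\eta)^{q'}\approx m_{q'}(L_\omega),\tag{22}$$

$$\big\langle I(0)^q\,\rho(r;E+\omega+i\eta)^{q'}\big\rangle_L\approx m_q(L)\,m_{q'}(L_\omega)\,\frac{W(L_\omega)}{W(\min(r,L_\omega))} .\tag{23}$$

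The choice $\eta=\omega/\ln L$ is allowed, so the smoothing window can be much narrower than the energy separation.

*Proof.* By (T4) we may take $\eta=\omega$. Equation (22) follows from (T4), Lemma 3(a) and (18).

Put $R=\max(2r,L_\omega,R_0)$. By (16) and (19), the left side of (23) is

$$\approx\frac{m_q(L)}{m_q(R)}\;\mathbb E\Big[[\tilde\rho_R]_0^q\,[\tilde\rho_{L_\omega}]_r^{q'}\Big].\tag{24}$$

There are three cases.

1. If $r=0$, then $R\approx L_\omega$, and the expectation is $\approx m_{q+q'}(L_\omega)$ by (7) and (18).

2. Suppose $r>0$, and either $r\ge L_\omega/4$ or $L_\omega\le2R_0$. By (7) we can replace the two scales in (24) by $r/2$ and $\min(L_\omega,r/2)$. The factors become independent, so the expectation is $\approx m_q(R)\,m_{q'}(L_\omega)$. The ratio of $W$'s in (23) is $\approx1$.

3. Otherwise $R=L_\omega$. Apply (16) in a system of size $L_\omega$, with inner scale $L_\omega/2$. By (7) it identifies the expectation, up to $\approx$, with $\langle I(0)^qI(r)^{q'}\rangle_{L_\omega}$. By the proof of Theorem 1 this is $\approx m_{q+q'}(L_\omega)/W(r)$.

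In each case (24) reduces to (23). ∎

Under (21), the normalized correlator is

$$\frac{\langle I(0)^q\rho(r;E+\omega+i\eta)^{q'}\rangle_L}{\langle I(0)^q\rangle_L\;\mathbb E\,\rho(r;E+\omega+i\eta)^{q'}}=\left(\frac{L_\omega}{\min(r,L_\omega)}\right)^{z(q,q')}L^{o(1)} .$$

For $q'=q$ this is (2). The exponent of $L_\omega$ equals that of $1/r$, which is the relation $Z(q)=z(q)$ of Ref. [1]. No power-law enhancement survives for $r>L_\omega$.

Now take $q=q'=L_b=1$ and $r=0$. The mean LDOS is bounded above by (T1), and below by the argument of Lemma 4 with $\Lambda'=\Lambda$. Hence $m_1\approx1$, and (23) reads

$$\frac1L\,\mathbb E\sum_{n,m}\delta(E-E_n)\,\frac{\eta\,L\,|\psi_n(0)|^2|\psi_m(0)|^2}{(E_m-E-\omega)^2+\eta^2}\approx m_2(L_\omega).$$

Under (21) the right side is $\omega^{-(1-\tau(2))}L^{o(1)}$. This is Chalker's scaling [3] for the overlap of exact eigenstates, averaged over their separation with a Lorentzian weight.

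Equation (22) gives the equivalent statement for the return probability, which was tested to order $b^2$ in Ref. [9]. Indeed, $\mathbb E\rho^2$ is the energy-resolved Laplace transform of that probability, up to a constant. For general $q'$, (22) proves for this ensemble the equivalence of spectral and spatial multifractality proposed in Ref. [18].

## V. Conclusions

For the critical PRBM ensemble we have reduced the two-point correlators (20) and (23) to one-point moments, for all positive orders and at every coupling. The error is at most a factor $\exp(C\ln L/\ln\ln L)$. The power-law form of the correlators, the relation $z(q)=d+2\tau(q)-\tau(2q)$ and the cutoff $L_\omega$ therefore follow from one-point scaling. In the same sense, Chalker's scaling holds beyond perturbation theory.

Three questions remain open here:

* We have not proved that $\tau(q)$ exists, nor computed it. Theorems 1 and 2 do not require this.
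* We have not treated two eigenstates that are both resolved to the level spacing, with $\omega$ much larger than that spacing and both powers different from one.
* The proof uses the Gaussian long-range couplings and the one-dimensional cut of Lemma 3. An extension to quantum Hall systems would need substitutes for both.
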